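\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\T}{\mathbb T}
\newcommand{\cO}{\mathcal O}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cP}{\mathcal P}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cW}{\mathcal W}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fl}{\mathfrak l}
\newcommand{\be}{\mathbf e}
\newcommand{\eps}{\varepsilon}
\newcommand{\rhobar}{\overline\rho}
\newcommand{\rbar}{\overline r}
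\newcommand{\Qpbar}{\overline{\Q}_p}
\newcommand{\semis}{\mathrm{ss}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\JH}{JH}
\DeclareMathOperator{\WD}{WD}
\DeclareMathOperator{\Art}{Art}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\pol}{pol}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\ad}{ad}

\title{Automorphic tameness criteria with optimal genericity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study when an $n$-dimensional automorphic mod $p$ Galois representation is tamely ramified at a place above $p$ of ramification index $e$. Le, Le Hung, Levin and Morra showed that the modular Serre weights decide this for $6e(n-1)$-generic representations. We prove that $e$-genericity suffices in every dimension, and that this bound cannot be lowered to $e-1$. We then give a second criterion, in terms of Hecke operators at $p$ after an unramified base change, which needs no genericity.
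\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Serre conjectured that the Galois representation of an ordinary mod $p$ eigenform of weight $2\le k\le p$ is tame at $p$ exactly when the form has a companion of weight $p+1-k$. This was proved by Gross \cite{Gro} and Coleman--Voloch \cite{CV}. In higher dimension, companion forms were constructed by Gee--Geraghty \cite{GG} in the ordinary case, and by Le--Le Hung--Levin \cite{LLHL} for generic tame representations over unramified fields. Le--Le Hung--Levin--Morra \cite[Theorem 1.1.8]{LLHLM} then found a tameness criterion in every dimension $n$ and for every ramification index $e$: if one extremal weight of the semisimplification is modular, then the representation is tame if and only if the opposite extremal weight is modular.

Their theorem requires $6e(n-1)$-genericity, so it is empty unless $p>6en(n-1)$. Recent work removes genericity from other questions on Serre weights. Bartlett--Le Hung--Levin \cite{BLHL} describe the modular weights in dimension three by Breuil--M\'ezard cycles, and Bhatt--Gee--Kisin \cite{BGK} constrain the semisimplified reductions of crystalline representations. We know of no improvement of the tameness criterion in arbitrary dimension. This paper finds the optimal uniform genericity bound for such a criterion, and gives a substitute below that bound.

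\subsection{Results}

Let $p$ be odd, let $n\ge2$, and let $F/F^+$ be a CM extension. In this introduction we suppose that $F^+$ has one place $v$ above $p$, split in $F$. Put $K=F_v^+$, and let $e$ be its ramification index. Let $\rbar:G_F\to\GL_n(\overline\F_p)$ be modular for a definite unitary group, with set of modular weights $W(\rbar)$ and restriction $\rbar_v$ to $G_K$. The \emph{Taylor--Wiles hypothesis} is that $\zeta_p\notin F$ and $\rbar(G_{F(\zeta_p)})$ is adequate.

A nontrivial tame character of $I_K$ is a product $\prod_j\omega_j^{a_j}$ of fundamental characters with $0\le a_j\le p-1$. We call the $a_j$ its \emph{digits}.

\begin{defn}
Let $m\ge1$. A representation $\rhobar:G_K\to\GL_n(\overline\F_p)$ is \emph{$m$-separated} if $\rhobar^{\semis}|_{I_K}$ is the sum of a set $\Xi$ of $n$ distinct characters, and the digits of $\chi'/\chi$ lie in $[m,p-1-m]$ for all $\chi\ne\chi'$ in $\Xi$.
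\end{defn}

An $m$-generic representation is $m$-separated (Lemma \ref{lem:digits}). If $K=\Q_p$ and $\rhobar^{\semis}$ is a sum of characters, then $1$-separated only means that they are distinct on inertia.

An \emph{ordering} $w$ is a Frobenius-compatible family of bijections $w_j:\Xi\to\{0,\dots,n-1\}$ (\S\ref{sec:orderings}). It defines a tame inertial type
\begin{equation}\label{eq:type}
\tau_w=\bigoplus_{\chi\in\Xi}\Big[\chi\prod_j\omega_j^{-e\,w_j(\chi)}\Big],
\end{equation}
where the brackets denote the Teichm\"uller lift. We write $w^{\op}=n-1-w$, and $w+c$ for the ordering obtained by adding $c$ modulo $n$. We say that $\rbar$ is \emph{modular of type} $\tau$ if $W(\rbar)$ meets $\JH(\overline\sigma(\tau))$, where $\sigma(\tau)$ corresponds to $\tau$ under inertial local Langlands. Definition \ref{def:ordering} singles out two explicit classes of orderings, the \emph{cyclic} and the \emph{reversible} ones.

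\begin{thm}[``Tameness criterion'', Theorem \ref{thm:global}]\label{intro:A}
Suppose that $\rbar$ satisfies the Taylor--Wiles hypothesis, that $\rbar_v$ is $e$-separated, and that $\rbar$ is modular of type $\tau_w$.
\begin{enumerate}
\item If $w$ is cyclic, then $\rbar_v$ is tame if and only if $\rbar$ is modular of each of the types $\tau_{w+1},\dots,\tau_{w+n-1}$.
\item If $w$ is reversible and $p\ge7$, then $\rbar_v$ is tame if and only if $\rbar$ is modular of type $\tau_{w^{\op}}$.
\end{enumerate}
Cyclic orderings always exist. Reversible orderings exist if $p>en(n-1)$ or if $\rbar_v$ is $2e$-separated. Every ordering is reversible if $\rbar_v$ is $e(n-1)$-separated.
\end{thm}

There are $e$-separated representations as soon as $p>en$. In the range of \cite{LLHLM}, being modular of type $\tau_w$ is the same as being modular of the corresponding extremal weight, so part (2) contains their criterion (Remark \ref{rmk:compare}). Outside that range we do not identify in general which constituent of $\overline\sigma(\tau_w)$ is modular.

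The bound $e$ is optimal.

\begin{thm}[Proposition \ref{prop:sharp}]\label{intro:B}
Let $K/\Q_p$ be totally ramified of degree $e$, with $p>2e$. There is a wildly ramified $(e-1)$-generic $\rhobar:G_K\to\GL_2(\overline\F_p)$ such that $\rhobar$ and $\rhobar^{\semis}$ have crystalline lifts in exactly the same Serre weights.
\end{thm}

In dimension two these are the modular weights \cite{GLS15}, so $W(\rbar)$ cannot detect tameness for such representations. For $e\ge2$, the local statement behind Theorem \ref{intro:A}(1) fails for $(e-1)$-separated representations in every dimension.

To go further one must use more than the set of weights. Consider forms of weight zero and pro-$p$ Iwahori level $I_1$ at $v$, with the operators $U_t=[I_1\,\mathrm{diag}(t,1,\dots,1)\,I_1]$ for $0\ne t\in\cO_K$. Fix any level away from $v$ at which $\rbar$ has a potentially diagonalizable automorphic lift. Let $(\T,\fm)$ be the local Hecke algebra of $\rbar$, generated by the operators at good places. Let $\widetilde\T$ be generated by $\T$ and the $U_t$ on the part where the $U_t$ have unit eigenvalues.

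\begin{thm}[``Tameness without genericity'', Theorem \ref{thm:hecke}]\label{intro:C}
Suppose that $\rbar$ satisfies the Taylor--Wiles hypothesis and is potentially diagonalizably automorphic. Then $\dim\widetilde\T/\fm\widetilde\T\le n$. If $\rbar_v^{\semis}$ is a sum of characters, equality holds if and only if $\rbar_v$ is tame.
\end{thm}

The characters may coincide, and $e$ is arbitrary. A solvable base change unramified at $v$ turns any $\rbar_v^{\semis}$ into a sum of characters and does not affect tameness. So Theorem \ref{intro:C} gives a criterion for every $\rbar_v$ (Corollary \ref{cor:all}). We do not know how to avoid the base change.

\subsection{Methods: rigidity of Breuil--Kisin modules}

As in \cite[Proposition 3.7.3]{LLHLM}, the idea behind Theorem \ref{intro:A} is that different extremal types allow disjoint sets of extension classes. Our types may be far from generic, and may even have repeated characters, so we cannot use the local models of \emph{loc.~cit.} Instead, a triangular Breuil--Kisin module of type $\tau_w$ gives a point of an affine Weyl group orbit satisfying convex constraints, and we show that this point is unique. Extension classes are then described embedding by embedding, as in the two-dimensional work of Diamond--Savitt \cite{DS} and Gee--Liu--Savitt \cite{GLS15}. For reducible two-dimensional representations, $e$-separation is the genericity condition of \cite{DS}.

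Theorem \ref{intro:C} is a higher-dimensional form of the doubling used for weight one forms by Wiese \cite{Wie}, Calegari--Geraghty \cite{CG} and Calegari--Specter \cite{CS}. The lower bound is the harder part, because the local deformation rings are not known to be Cohen--Macaulay. We map them to an explicit regular ring and apply Andr\'e's weakly functorial big Cohen--Macaulay algebras \cite{And}. This follows the proof of the vanishing theorem for maps of Tor in \cite{HH}.

\subsection{Overview}
Section \ref{sec:prelim} contains the combinatorics, and \S\ref{sec:BK} the local tameness criterion. In \S\ref{sec:def} we study deformation rings and prove Theorem \ref{intro:B}. The global results are in \S\ref{sec:main}.

\subsection{Notation}
Let $K/\Q_p$ be finite, with uniformizer $\pi$, ramification index $e$ and residue field $k$ of order $q=p^f$. The map $\Art$ sends uniformizers to geometric Frobenius elements. The coefficient ring $\cO$, with uniformizer $\varpi$ and residue field $\F$, is enlarged whenever needed. The cyclotomic character $\eps$ has Hodge--Tate weight $1$, and $\WD$ is covariant.

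A lift of $\rhobar:G_K\to\GL_n(\F)$ has \emph{type} $\tau$ if it is potentially crystalline of inertial type $\tau$, with Hodge--Tate weights $\{0,\dots,n-1\}$ at every embedding. The corresponding lifting ring $R^\tau_{\rhobar}$ is reduced and $\cO$-flat. If it is nonzero, its generic fibre is regular of pure dimension $n^2+ef\,n(n-1)/2$ \cite[Theorem 3.3.8]{Kis08}.

Potential diagonalizability is constant on the irreducible components of $\Spec R^\tau_{\rhobar}$ and can be checked on an open subgroup. It holds for potentially crystalline successive extensions of characters \cite[\S1.4]{BLGGT}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Tame characters}

Suppose that $\rhobar^{\semis}|_{I_K}$ is the sum of a set $\Xi$ of $n$ distinct characters. Choose a multiple $f'$ of $f$ such that their orders divide $p^{f'}-1$. Over the unramified extension $K'/K$ of degree $f'/f$, the representation $\rhobar^{\semis}$ is a sum of characters.

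Put $\cJ=\Z/f'\Z$, and index the fundamental characters of niveau $f'$ so that $\omega_{j+1}^p=\omega_j$. Define $o_j(\chi)\in\R/\Z$ by $\chi=\omega_j^{(p^{f'}-1)o_j(\chi)}$. Then
\begin{equation}\label{eq:o}
o_j\Big(\prod_l\omega_l^{c_l}\Big)\equiv\sum_{i\ge1}p^{-i}c_{j+i},\qquad o_{j+f}(\chi)=o_j(\chi^q).
\end{equation}

A \emph{pair} is an ordered pair $(\chi,\chi')$ of distinct elements of $\Xi$. Given a pair, we write $a_j$ for the digits of $\chi'/\chi$ and $g_j\in(0,1)$ for the representative of $o_j(\chi'/\chi)$. For a function $z$ on $\Xi$ we put $\Delta z=z(\chi')-z(\chi)$. Thus
\[
g_j=\sum_{i\ge1}p^{-i}a_{j+i},\qquad a_j=\lfloor pg_{j-1}\rfloor .
\]
Reversing the pair replaces $a_j$ by $p-1-a_j$. The points $o_j(\chi)$ cut the circle $\R/\Z$ into $n$ arcs, which we call \emph{gaps}.

\begin{lemma}\label{lem:digits}
\begin{enumerate}
\item $\rhobar$ is $m$-separated if and only if, for every $j$, all gaps have length at least $m/(p-1)$. In that case $nm\le p-1$, and $a_j\ge tm$ whenever the positive arc from $o_{j-1}(\chi)$ to $o_{j-1}(\chi')$ consists of $t$ gaps.
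\item If $\rhobar$ is $m$-generic in the sense of \cite{LLHLM}, it is $m$-separated.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from the formulas for $g_j$ and $a_j$. In (2), an $m$-generic lowest alcove presentation writes each ratio as $\prod\omega_l^{c_l}$ with $m+1\le|c_l|\le p-m-1$. The sum in \eqref{eq:o} then has absolute value at most $1-\frac m{p-1}$ and at least $\frac{m+1}p-\frac{p-m-1}{p(p-1)}=\frac m{p-1}$.
\end{proof}

\subsection{Orderings and extremal types}\label{sec:orderings}

\begin{defn}\label{def:ordering}
An \emph{ordering} is a family $w=(w_j)_{j\in\cJ}$ of bijections $\Xi\to\{0,\dots,n-1\}$ with $w_{j+f}(\chi)=w_j(\chi^q)$. It is
\begin{itemize}
\item \emph{cyclic} if each $w_j$ numbers the points $o_{j-1}(\chi)$ consecutively in the positive direction, from some starting point;
\item \emph{reversible} if $e|\Delta w_j|\le a_j$ for all pairs and all $j$;
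\item \emph{good} if it is cyclic, or if it is reversible and $p\ge7$.
\end{itemize}
A set $\cW$ of orderings is \emph{exhaustive} if for every pair and every $j$, some $w\in\cW$ has $\Delta w_j<0$.
\end{defn}

The bijections $w_1,\dots,w_f$ can be chosen freely. The compatibility condition makes \eqref{eq:type} stable under $q$-th powers, so $\tau_w$ is an inertial type for $K$. If $w$ is cyclic, then $\{w+c\}_{c\in\Z/n\Z}$ is an exhaustive set of cyclic orderings. If $w$ is reversible, then $\{w,w^{\op}\}$ is an exhaustive set of reversible orderings. All these notions are preserved on replacing $K$ by $K'$.

\emph{From now until the end of \S\ref{sec:smooth}, $\rhobar$ is $e$-separated.} In particular $e(n-1)<p-1$ and $n<p$.

\begin{lemma}\label{lem:exist}
If $\rhobar$ is $e(n-1)$-separated, every ordering is reversible. If $\rhobar$ is $2e$-separated, or if $p>en(n-1)$, some ordering is reversible.
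\end{lemma}

\begin{proof}
The first claim is clear. In the $2e$-separated case, label the points $o_{j-1}(\chi)$ around the circle by $0,2,4,\dots,5,3,1$. Neighbouring labels differ by at most $2$, and Lemma \ref{lem:digits}(1) applies.

If $p>en(n-1)$, take a cyclic ordering in which each $w_j$ starts just after a longest gap. An arc avoiding that gap consists of $\Delta w_j$ gaps, so $a_j\ge e\Delta w_j>0$. An arc containing it has $a_j\ge\lfloor p/n\rfloor\ge e(n-1)$.
\end{proof}

\begin{lemma}\label{lem:lifts}
If $\rhobar$ is tame, it has a potentially diagonalizable lift of type $\tau_w$ for every ordering $w$.
\end{lemma}

\begin{proof}
Since $\rhobar|_{I_K}$ is multiplicity free, $\rhobar$ is a direct sum over the orbits of $\chi\mapsto\chi^q$ on $\Xi$. If the orbit of $\chi$ has length $d$, its summand is induced from a character of $G_{K_d}$ extending $\chi$, where $K_d/K$ is unramified of degree $d$.

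A crystalline character of $G_{K_d}$ with weight $w_j(\chi)$ at the $e$ embeddings above the $j$-th residue embedding reduces to $\prod_{j\in\cJ}\omega_j^{ew_j(\chi)}$ on inertia. Twist it by a Teichm\"uller lift to correct its reduction, induce to $G_K$, and sum over the orbits.
\end{proof}

\subsection{Rigidity}

Define an operator $D$ on $(\R^\Xi)^{\cJ}$ by $(Dz)_j=pz_{j-1}-z_j$. Its inverse is given by $(D^{-1}z)_j=\sum_{i\ge1}p^{-i}z_{j+i}$. Let $w$ be good and put
\[
y=D^{-1}(ew).
\]
By \eqref{eq:o}, the values of $o_j$ on the characters of $\tau_w$ are the $o_j(\chi)-y_j(\chi)$.

For every pair we have $e\Delta w_j\le a_j$. This holds by definition if $w$ is reversible, and by Lemma \ref{lem:digits}(1) if $w$ is cyclic. Applying it also to the reversed pair gives $0\le a_j-e\Delta w_j\le p-1$. Hence
\begin{equation}\label{eq:alcove}
g_j-\Delta y_j=\sum_{i\ge1}p^{-i}(a_{j+i}-e\Delta w_{j+i})\in[0,1],
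\end{equation}
and all terms of the sum are nonnegative.

Let $\cP\subset\R^\Xi$ be the convex hull of the permutations of $(0,e,\dots,(n-1)e)$. It is the set of vectors for which any $d$ coordinates have sum at least $ed(d-1)/2$, with equality for $d=n$.

\begin{prop}\label{prop:rigid}
Let $w$ be good and let $y'\in(\R^\Xi)^{\cJ}$. Suppose that for every $j$ we have $(Dy')_j\in\cP$, and the multisets $\{o_j(\chi)-y'_j(\chi)\}_\chi$ and $\{o_j(\chi)-y_j(\chi)\}_\chi$ in $\R/\Z$ agree. Then $y'=y$.
\end{prop}

\begin{proof}
Lift each $o_j$ to $\R^\Xi$. Put $b=o-y$, $b'=o-y'$ and $\delta=b'-b$. Then $b'_j$ is a permutation of $b_j$ modulo $\Z^\Xi$, and $D\delta=ew-Dy'$. Each $(D\delta)_j$ has coordinate sum zero, and hence so does each $\delta_j$.

\emph{The cyclic case.} Let $\chi_-$ and $\chi_+$ be the elements where $w_{j+1}$ equals $0$ and $n-1$. Choose the lift $o_j$ increasing with $w_{j+1}$, so that $o_j(\chi_+)-o_j(\chi_-)\le1-\frac e{p-1}$. By \eqref{eq:alcove}, $b_j$ is weakly increasing with $w_{j+1}$.

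Put $h=e(n-1)$. The coordinates of $y$ and $y'$ lie in $[0,\frac h{p-1}]$. Moreover $y_j(\chi_-)\le\frac h{p(p-1)}$ and $y_j(\chi_+)\ge\frac hp$. So the coordinates of $b_j$ and of $b_j'$ lie respectively in
\[
\Big[o_j(\chi_-)-\tfrac h{p(p-1)},\ o_j(\chi_+)-\tfrac hp\Big]\quad\text{and}\quad\Big[o_j(\chi_-)-\tfrac h{p-1},\ o_j(\chi_+)\Big].
\]
A point of the first interval differs from a point of the second by at most $1-\frac e{p-1}+\frac h{p(p-1)}<1$. Therefore $b'_j$ is a permutation of $b_j$.

Let $S=\{\chi:w_{j+1}(\chi)<d\}$ and $s_{j,d}=\sum_S\delta_j$. The set $S$ indexes the $d$ smallest coordinates of $b_j$, so $s_{j,d}\ge0$. The inequalities defining $\cP$ give $\sum_S(D\delta)_{j+1}\le0$, that is, $ps_{j,d}\le\sum_S\delta_{j+1}$. Let $N=\max s_{j,d}$. Each coordinate of $\delta$ has the form $s_{j,d+1}-s_{j,d}$, so it has absolute value at most $N$. Thus $pN\le nN$. It follows that $N=0$ and $\delta=0$.

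\emph{The reversible case.} A pair with $|\Delta w_j|=n-1$ and its reverse show that $p-1\ge2(n-1)$. As $p\ge7$, this gives $p\ge n+3$.

We use the Euclidean norm. All vertices of $\cP$ have the same norm, so $|ew-D\delta|\le|ew|$. Also $|D\delta|\ge(p-1)|\delta|$. Hence
\[
(p-1)^2|\delta|^2\le2\langle ew,D\delta\rangle=2e\sum_j\langle pw_{j+1}-w_j,\delta_j\rangle .
\]
Put $c_j=b_j+e(pw_{j+1}-w_j)/(p-1)^2$. The last inequality says that
\begin{equation}\label{eq:closer}
|b'-c|\le|b-c|.
\end{equation}

For each pair let $\alpha(z)=\Delta z-\Delta o_j+g_j$. These affine roots cut out the open alcove $A_j$ containing $o_j$, and $b_j\in\overline A_j$ by \eqref{eq:alcove}. We claim that $c_j\in A_j$. If $\Delta w_{j+1}>0$, then $\alpha(c_j)>\alpha(b_j)\ge0$ because $n-1<p$. If $\Delta w_{j+1}=-t<0$, then reversibility and \eqref{eq:alcove} give $\alpha(b_j)\ge2et/p$. So
\[
\alpha(c_j)\ge\frac{2et}p-\frac{e(pt+n-1)}{(p-1)^2}=e\,\frac{t(p^2-4p+2)-p(n-1)}{p(p-1)^2}>0.
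\]

The point $b_j'$ lies in the orbit of $b_j$ under the affine Weyl group. A point of this orbit nearest to $c_j$ lies in $\overline A_j$, since otherwise reflection in a separating wall would bring it closer. As $\overline A_j$ meets each orbit once, $b_j$ is the unique nearest point. Now \eqref{eq:closer} forces $b'=b$.
\end{proof}

\section{Breuil--Kisin modules}\label{sec:BK}

Until Theorem \ref{thm:local} we assume that $K'=K$, and we regard $\Xi$ as the set of constituents of $\rhobar$.

\subsection{Lattices with tame descent}

Let $L=K(\pi^{1/(q-1)})$. Fix compatible $p$-power roots of $\pi^{1/(q-1)}$. They generate $L_\infty/L$, and their $(q-1)$-th powers generate $K_\infty/K$. The fields of norms are $k(\!(u)\!)$ and $k(\!(v)\!)$, with $v=u^{q-1}$. Put $\Gamma=\Gal(L_\infty/K_\infty)=\Gal(L/K)$. Let $C^\flat$ be the completed algebraic closure of $k(\!(u)\!)$, with its action of $G_K$. We normalize $\val(v)=1$ and write $\pol=-\val$.

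For a representation $V$ of $G_K$ over a finite local $\F$-algebra $A$, let
\[
M(V)=(V^\vee\otimes_{\F_p}k(\!(u)\!)^{\mathrm{sep}})^{G_{L_\infty}}=\bigoplus_{j\in\cJ}M(V)_j .
\]
Each $M(V)_j$ is free over $A(\!(u)\!)$, and $\varphi$ maps $M(V)_{j-1}$ to $M(V)_j$. The group $\Gamma$ acts semilinearly, and it acts on $u$ by $\omega_j$ in the $j$-th component. These data are equivalent to $V|_{G_{K_\infty}}$. The group $G_K$ acts on $M(V)\otimes C^\flat=V^\vee\otimes C^\flat$.

\begin{defn}
Let $\tau$ be a sum of $n$ characters of $\Gamma$. A \emph{$\tau$-lattice} is a $\Gamma$-stable free $A[\![u]\!]$-lattice $\fM=\bigoplus\fM_j$ in $M(V)$ such that, for all $j$:
\begin{enumerate}
\item[(a)] $\fM_j/u\cong\tau^\vee\otimes A$;
\item[(b)] the $d\times d$ minors of $\varphi:\fM_{j-1}\to\fM_j$ are divisible by $v^{ed(d-1)/2}$ for all $d$, and the quotient is a unit for $d=n$.
\end{enumerate}
A lattice $\fM$ is \emph{crystalline} if
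\begin{enumerate}
\item[(c)] $(\gamma-1)\fM\subset u\,v^{e/(p-1)}\,\fM\otimes\cO_{C^\flat}$ for all $\gamma\in G_L$.
\end{enumerate}
\end{defn}

Condition (c) passes to the lattices induced on subquotients of $V$. Condition (b) bounds the height by $n-1$. So the $\tau$-lattices in $M(\rhobar)$ form a projective $\F$-scheme $\cK$, by \cite[Proposition 1.3]{Kis08}.

\begin{prop}\label{prop:kisin}
There is a projective morphism $\cG\to\Spec R^\tau_{\rhobar}$ which is an isomorphism after inverting $p$, and whose closed fibre is a closed subscheme of $\cK$. Every point of $\cG$ with values in a finite local $\F$-algebra gives a crystalline $\tau$-lattice for the corresponding deformation. In particular, if $\rhobar$ has a lift of type $\tau$, then $M(\rhobar)$ has a crystalline $\tau$-lattice.
\end{prop}

\begin{proof}
Let $\cG$ be the closure of the generic fibre in Kisin's projective scheme of lattices of height at most $n-1$, for the universal lift restricted to $G_{L_\infty}$ \cite[\S1]{Kis08}. Its generic fibre is $\Spec R^\tau_{\rhobar}[1/p]$. The scheme $\cG$ is reduced, excellent and $\cO$-flat. By Chevalley's lemma, each of its points in a finite local ring therefore factors through a reduced finite flat $\cO$-algebra $B$.

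Over $B$, the lattice is the Breuil--Kisin module of \cite{Kis06} attached to a representation $T$ of type $\tau$. It is $\Gamma$-stable by uniqueness. Modulo $u$, and after inverting $p$, it is $D_{\mathrm{cris}}(T^\vee|_{G_L})$. This gives (a).

At each root of the Eisenstein polynomial $E_j(u)$, the elementary divisors of $\varphi$ are given by the Hodge--Tate weights $0,\dots,n-1$. So the $d\times d$ minors are divisible by $E_j^{d(d-1)/2}$, with unit quotient for $d=n$. Since $E_j\equiv v^e$ modulo $\varpi$, this gives (b).

Finally, the Breuil--Kisin module of a lattice in a crystalline representation of $G_L$ satisfies $(\gamma-1)\fM\subset u\varphi^{-1}(\mu)\,\fM\otimes A_{\inf}$, where $\mu=[(\zeta_{p^i})_i]-1$; see \cite[Corollary 5.10]{GLS14} and \cite[Theorem 2.1.12]{Bar}. The reduction of $\varphi^{-1}(\mu)$ has valuation $e/(p-1)$. This gives (c).
\end{proof}

\subsection{Extension classes}\label{sec:ext}

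The space $M(\chi)_j$ has a basis $\be_j(\chi)\in\chi^{-1}\otimes\overline k$ on which $\Gamma$ acts by $\chi^{-1}|_{I_K}$. It satisfies $\varphi\be_{j-1}(\chi)=c_j(\chi)\be_j(\chi)$ with $c_j(\chi)\in\F^\times$.

Let $0\to\chi'\to V\to\chi\to0$ be an extension. Then $M(V)$ contains $\be_j=\be_j(\chi)$. Lift $\be_j(\chi')$ to a $\Gamma$-eigenvector $\be'_j$, and write
\[
\varphi\be'_{j-1}=c_j(\chi')(\be'_j+x_j\be_j).
\]
The exponents of $v$ in $x_j$ lie in $-g_j+\Z$, or in $\Z$ if $\chi=\chi'$. Replacing $\be_j'$ by $\be'_j+t_j\be_j$ adds $\partial t$ to $x$, where
\[
(\partial t)_j=\frac{c_j(\chi)}{c_j(\chi')}\varphi(t_{j-1})-t_j ,
\]
and $t$ is subject to the same condition on exponents. This identifies $H^1(G_{K_\infty},\chi'/\chi)$ with the cokernel of $\partial$.

Let $\res$ denote restriction from $G_K$ to $G_{K_\infty}$. By \cite[Lemma 5.4.2]{GLS15}, it is injective on $H^1(G_K,\chi'/\chi)$ unless $\chi'/\chi=\overline\eps$, in which case its kernel is a line. By the Euler characteristic formula, its image has dimension $ef$ for every pair.

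For a pair, call $x$ \emph{reduced} if $\pol(x_j)<pg_{j-1}$ for all $j$. Two reduced representatives of one class have the same polar part. Indeed, suppose that $t$ has a pole, and that $t_{j-1}$ has one of maximal order $r$. Then $r\ge g_{j-1}$ and $\pol((\partial t)_j)=pr$, so $\partial t$ is not reduced.

If a class has a reduced representative $x$, we define its \emph{support} to be the set of $j$ for which $x_j$ has a pole. A class with empty support is zero, because $\partial$ is bijective on tuples of positive valuation.

\begin{defn}
Let $w$ be good. A class in $H^1(G_K,\chi'/\chi)$ is \emph{$w$-bounded} if the $\be'_j$ can be chosen so that the vectors $v^{y_j(\chi)}\be_j$ and $v^{y_j(\chi')}\be'_j$ span a crystalline lattice, and
\begin{equation}\label{eq:bound}
\pol(x_j)\le\Delta y_j+e\max(\Delta w_j,0)\quad\text{for all }j.
\end{equation}
\end{defn}

In this lattice, the off-diagonal entry of $\varphi$ is a constant times $v^{ew_j(\chi')+\Delta y_j}x_j$. So \eqref{eq:bound} says that this entry has valuation at least $e\min(w_j(\chi),w_j(\chi'))$.

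\begin{lemma}\label{lem:classes}
Let $w$ be good and let $(\chi,\chi')$ be a pair.
\begin{enumerate}
\item If $x=\partial t$ satisfies \eqref{eq:bound}, then $\pol(t_j)\le\Delta y_j$ for all $j$. This also holds for $\chi=\chi'$.
\item If $\kappa$ is $w$-bounded and $\res\kappa=0$, then $\kappa=0$.
\item If $\kappa$ is $w$-bounded and $\Delta w_l<0$ for some $l$, then $\res\kappa$ has a reduced representative, and its support lies in $\{j:\Delta w_j>0\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose that $m=\max_j(\pol(t_j)-\Delta y_j)$ is positive and is attained at $j-1$. Then
\[
\pol(\varphi(t_{j-1}))=\Delta y_j+e\Delta w_j+pm .
\]
We get a contradiction if this exceeds both $\Delta y_j+m$ and the right side of \eqref{eq:bound}. That is clear if $\Delta w_j\ge0$.

Suppose that $\Delta w_j<0$. Since $m\equiv g_{j-1}-\Delta y_{j-1}$ modulo $\Z$, \eqref{eq:alcove} gives $m\ge(1+e|\Delta w_j|)/p$. As $e|\Delta w_j|<p-1$, we get $(p-1)m>e|\Delta w_j|$, as required.

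(2) We may assume that $\chi'/\chi=\overline\eps$, so that $g_j=e/(p-1)$. By (1), we can make $x=0$ without changing the lattice. Then $\be_j$ and $\be'_j$ lie in $V^\vee\otimes\overline k$. An element $\gamma\in I_L$ sends $\be'_j$ to $\be'_j+\beta_j(\gamma)\be_j$, with a constant $\beta_j(\gamma)\in\F\otimes_k\overline k$.

By (c), $\beta_j(\gamma)v^{\Delta y_j}$ is divisible by $uv^{e/(p-1)}$. But $\Delta y_j\le e/(p-1)$ by \eqref{eq:alcove}, so $\beta_j(\gamma)=0$. Hence $V$ is tame, and therefore split.

(3) By \eqref{eq:alcove}, $\Delta y_j<g_j$ for every $j$. If $\Delta w_j>0$, the right side of \eqref{eq:bound} is $p\Delta y_{j-1}<pg_{j-1}$. If $\Delta w_j<0$, then $\pol(x_j)<g_j$. Since pole orders lie in $g_j+\Z$, in this case $x_j$ has no pole.
\end{proof}

\subsection{A local tameness criterion}

\begin{prop}\label{prop:graded}
Let $w$ be good, and let $\fM$ be a $\tau_w$-lattice in $M(\rhobar)$. For any composition series of $\rhobar$, the lattice induced in $M(\chi)_j$ is spanned by $v^{y_j(\chi)}\be_j(\chi)$. If $\fM$ is crystalline, the class of every subquotient of $\rhobar$ of length two is $w$-bounded.
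\end{prop}

\begin{proof}
The induced lattices are spanned by $v^{y'_j(\chi)}\be_j(\chi)$ for some $y'$. Lift these vectors to $\Gamma$-eigenvectors in $\fM_j$. In the resulting bases $\varphi$ is triangular, and its diagonal entries have valuations $(Dy')_j$. Condition (b) for principal minors gives $(Dy')_j\in\cP$.

The group $\Gamma$ acts on $v^{y_j'(\chi)}\be_j(\chi)$ by $\theta^{-1}$, where $o_j(\theta)=o_j(\chi)-y_j'(\chi)$. So (a) is the multiset condition of Proposition \ref{prop:rigid}. Hence $y'=y$.

Given a subquotient of length two, with sub $\chi'$ and quotient $\chi$, choose a composition series in which it forms two adjacent steps. Let $d=\min(w_j(\chi),w_j(\chi'))$ and $S=w_j^{-1}(\{0,\dots,d-1\})$. The submatrix of $\varphi$ with rows $S\cup\{\chi\}$ and columns $S\cup\{\chi'\}$ is triangular. Its determinant is the $(\chi,\chi')$ entry times an element of valuation $ed(d-1)/2$. By (b), that entry has valuation at least $ed$. This is \eqref{eq:bound}.
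\end{proof}

We now drop the assumption $K'=K$.

\begin{thm}\label{thm:local}
Let $\rhobar$ be $e$-separated, and let $\cW$ be an exhaustive set of good orderings. Then $\rhobar$ is tame if and only if it has a lift of type $\tau_w$ for every $w\in\cW$.
\end{thm}

\begin{proof}
One direction is Lemma \ref{lem:lifts}. For the other we may replace $K$ by $K'$. If $\rhobar$ is not tame, it is not semisimple, so it has a subquotient of length two with class $\kappa\ne0$. By Propositions \ref{prop:kisin} and \ref{prop:graded}, $\kappa$ is $w$-bounded for all $w\in\cW$. Since $\cW$ is exhaustive, Lemma \ref{lem:classes}(3) shows that $\res\kappa$ has a reduced representative and empty support. So $\res\kappa=0$, which contradicts Lemma \ref{lem:classes}(2).
\end{proof}

\section{Some potentially crystalline lifts and deformation rings}\label{sec:def}

\subsection{Extremal deformation rings}\label{sec:smooth}

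For types whose genericity grows with $en$, the smoothness statement below is part of \cite[Theorem 4.1.1]{LLHLM}.

\begin{thm}\label{thm:smooth}
Let $\rhobar$ be tame and $e$-separated, and let $w$ be good. Then every lift of $\rhobar$ of type $\tau_w$ is potentially diagonalizable. If $K'=K$, then $R^{\tau_w}_{\rhobar}$ is formally smooth over $\cO$.
\end{thm}

\begin{proof}
By Lemma \ref{lem:lifts}, the second claim over $K'$ implies the first. So let $\rhobar=\bigoplus_{\chi\in\Xi}\chi$ and $R=R^{\tau_w}_{\rhobar}\ne0$. Let $\fM$ be the lattice spanned by the $v^{y_j(\chi)}\be_j(\chi)$.

\emph{Step 1: first-order lattices.} Consider a deformation of $\rhobar$ over the dual numbers $\F[\xi]$, with a $\tau_w$-lattice lifting $\fM$. In a basis of $\Gamma$-eigenvectors, $\varphi$ has matrices
\[
\mathrm{diag}\big(c_j(\chi)v^{ew_j(\chi)}\big)+\xi Z_j .
\]
The minors used in Proposition \ref{prop:graded} give $\val Z_j(\chi,\chi')\ge e\min(w_j(\chi),w_j(\chi'))$ for $\chi\neq\chi'$. The principal minors on the sets $\{w_j<d\}$ give the same inequality for $\chi=\chi'$, by induction on $d$. So each component of the class of the deformation in $\bigoplus_{\chi,\chi'}H^1(G_K,\chi'/\chi)$ has a representative satisfying \eqref{eq:bound}.

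\emph{Step 2: $\cG=\Spec R$.} The torus $\mathrm{Aut}(\rhobar)=\mathbb G_m^\Xi$ acts on the projective scheme $\cK$, so every connected component of $\cK$ contains a fixed point. A fixed lattice is a direct sum of lattices in the $M(\chi)$, so it equals $\fM$ by Proposition \ref{prop:graded}.

A tangent vector to $\cK$ at $\fM$ is a lattice spanned by vectors
\[
v^{y_j(\chi')}\Big(\be_j(\chi')+\xi\sum_\chi t_j(\chi,\chi')\be_j(\chi)\Big).
\]
By Step 1, each $\partial t(\chi,\chi')$ satisfies \eqref{eq:bound}. By Lemma \ref{lem:classes}(1), the lattice is $\fM\otimes\F[\xi]$. Hence $\cK=\Spec\F$, and $\cG\to\Spec R$ is a closed immersion. It is an isomorphism because $R$ is $\cO$-flat.

\emph{Step 3: the tangent space.} Let $H(\chi,\chi')\subset H^1(G_K,\chi'/\chi)$ be the image of the tangent space of $R/\varpi$. If $\chi=\chi'$, then \eqref{eq:bound} says that $x$ has no poles. Such $x$ span one dimension modulo $\partial$, and $\res$ is injective since $\overline\eps\ne1$. So $\dim H(\chi,\chi)\le1$.

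For a pair, put $\cJ_+=\{j:\Delta w_j>0\}$ and $\cJ_-=\cJ\setminus\cJ_+$. By Steps 1 and 2 and Proposition \ref{prop:kisin}, the classes in $H(\chi,\chi')$ are $w$-bounded. So $\res$ is injective on $H(\chi,\chi')$. We claim that
\[
\dim H(\chi,\chi')\le e|\cJ_+| .
\]
If $\cJ_-$ is empty, this holds because the image of $\res$ has dimension $ef$. If $\cJ_+$ is empty, it follows from Lemma \ref{lem:classes}(3).

Otherwise, let $\tilde w$ be the ordering of $\{\chi,\chi'\}$ with $\Delta\tilde w_j=1$ exactly for $j\in\cJ_-$. Like every ordering of two characters, it is cyclic. Let $\tilde\chi'\oplus\tilde\chi$ be the lift of type $\tau_{\tilde w}$ from Lemma \ref{lem:lifts}. The Bloch--Kato space $H^1_f(G_K,\tilde\chi'/\tilde\chi)$ has dimension $e|\cJ_-|$. Its intersection with the torsion-free module $H^1(G_K,\cO(\tilde\chi'/\tilde\chi))$ is saturated, so it reduces to a subspace $H'\subset H^1(G_K,\chi'/\chi)$ of the same dimension.

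The extensions in $H'$ have lifts of type $\tau_{\tilde w}$. So they are $\tilde w$-bounded, by Propositions \ref{prop:kisin} and \ref{prop:graded} with $n=2$. By Lemma \ref{lem:classes}, $\res H'$ has dimension $e|\cJ_-|$ and its classes have support in $\cJ_-$. It therefore meets $\res H(\chi,\chi')$ trivially, which proves the claim.

The coboundaries have dimension $n^2-n$. So the tangent space has dimension at most $n^2+ef\,n(n-1)/2$, which is the relative dimension of $R$.
\end{proof}

\subsection{Optimality}

A crystalline lift \emph{in the Serre weight} $F(\lambda_1,\lambda_2)$, for $K$ totally ramified, is one with Hodge--Tate weights $\{\lambda_2,\lambda_1+1\}$ at one embedding and $\{0,1\}$ at the others.

\begin{prop}\label{prop:sharp}
Let $K/\Q_p$ be totally ramified with $p>2e$, and let $\omega$ be the fundamental character of niveau one. Let $\chi\ne\chi'$ be characters of $G_K$ with $(\chi/\chi')|_{I_K}=\omega^{e-1}$.
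\begin{enumerate}
\item Some nonsplit extension of $\chi$ by $\chi'$ has crystalline lifts in the same Serre weights as $\chi'\oplus\chi$.
\item Let $e\ge2$ and $p>ne$. Some wildly ramified $(e-1)$-separated representation of dimension $n$ has a potentially diagonalizable lift of type $\tau_w$ for every cyclic $w$.
\end{enumerate}
\end{prop}

The extension in (1) is wildly ramified because $\chi\ne\chi'$. It is $(e-1)$-generic because $(\chi'/\chi)|_{I_K}=\omega^{p-e}$.

\begin{proof}
Since $2e-1$ is odd, $\chi'/\chi\ne\overline\eps$. So $\res$ is injective and $H^2(G_K,\chi'/\chi)=0$.

(1) Every weight of an extension is a weight of $\chi'\oplus\chi$, by a change of lattice. Conversely, fix a weight of $\chi'\oplus\chi$. After twisting it is $F(r-1,0)$ with $1\le r\le p$.

We use \cite[Theorem 5.1.5]{GLS15}. If an extension of $\chi$ by $\chi'$ has a lift in this weight, then the reduction of its Breuil--Kisin module over $K$ has Frobenius matrix $\left(\begin{smallmatrix}bv^t&z\\0&av^s\end{smallmatrix}\right)$ with $a,b\in\F^\times$. Here $\chi'|_{I_K}=\omega^s$, $\chi|_{I_K}=\omega^t$, and $\{s,t\}=\{r+i,e-1-i\}$ for some $0\le i<e$. The entry $z$ is a polynomial of degree less than $s$. If $t<r$, its terms have degree $t$ or degree at least $r$.

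The congruence $s-t\equiv1-e\pmod{p-1}$ leaves the following cases:
\begin{enumerate}
\item[(A)] $r=p-1-2i$ and $(s,t)=(r+i,\,e-1-i)$, with $0\le i<e$;
\item[(B)] $r=2i$ and $(s,t)=(i,\,r+e-1-i)$, with $1\le i<e$;
\item[(C)] $r=p-1$ and $(s,t)=(0,\,r+e-1)$.
\end{enumerate}
In case (C) we have $z=0$, and the same weight and characters also fit (A) with $i=0$. Apart from this overlap, the weight and the characters determine $(s,t)$. We may therefore work in case (A) or (B). The permitted $z$ form a space of dimension $i+1$ or $i$ respectively.

Lift $\chi'$ and $\chi$ to crystalline characters whose sum has the given weight and whose Hodge--Tate weights add up to $s$ and $t$. The lift of $\chi'$ has the larger Hodge--Tate weight at $i+1$ embeddings in case (A), and at $i$ embeddings in case (B). Reducing $H^1_f$ gives a space of classes of that dimension, all with lifts in the given weight. Since $\res$ is injective, these classes correspond bijectively to the permitted $z$.

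In the notation of \S\ref{sec:ext}, $x$ is a constant times $zv^{-s-(s-t)/(p-1)}$. Put $g=(p-e)/(p-1)$. In case (A), $z=v^t$ gives a multiple of $v^{-pg}$. In case (B), $z=v^{s-1}$ gives a multiple of $v^{-g}$. These span the same line modulo $\partial$. So one nonzero class has a lift in every weight of $\chi'\oplus\chi$.

(2) Add characters restricting to $\chi'\omega^{l(e-1)}$ on inertia, for $2\le l<n$. The resulting set is $(e-1)$-separated, and $\chi$ immediately follows $\chi'$ on the circle. Let $w$ be cyclic, and let $\theta,\theta'$ be the summands of $\tau_w$ indexed by $\chi,\chi'$.

Suppose first that $(w(\chi'),w(\chi))=(m,m+1)$. Then $\theta=\theta'[\omega]^{-1}$. Lift $\chi'$ with inertial type $\theta$, with weight $m+1$ at one fixed embedding and $m$ at the others. Lift $\chi$ with inertial type $\theta'$ and the complementary weights. The ratio of the lifts can be taken independent of $m$, and its $H^1_f$ is a line. Let $\rhobar_2$ be the nonsplit extension obtained by reducing this line.

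The remaining case is $(w(\chi'),w(\chi))=(n-1,0)$. Take the lifts of Lemma \ref{lem:lifts}. Every extension class lifts because $H^2=0$, and $H^1_f=H^1$ by dimension. So the sum of $\rhobar_2$ and the other characters has a triangular lift of each type $\tau_w$.
\end{proof}

\subsection{Unit roots in families}\label{sec:unit}

In this subsection $\rhobar$ is arbitrary, and $V=\rhobar\otimes\overline\eps^{1-n}$. We regard characters $\psi$ of $k^\times$ as characters of $I_K$ through $\Art$. Let $V_\psi$ be the $\psi$-eigenspace of $I_K$. It is $G_K$-stable, and $G_K$ acts on it through an abelian quotient. Put
\[
P_\psi(X)=\det(X-\Art(\pi)\mid V_\psi).
\]

Let $\rho$ be de Rham with weights $\{0,\dots,n-1\}$ at all embeddings, and suppose that $\WD(\rho\otimes\eps^{1-n})^{\semis}$ is a sum of tame characters. By weak admissibility, their values on $\Art(\pi)$ are integral and at most one is a unit. If one is a unit, the slope zero part is a weakly admissible subobject. So that character is a subrepresentation of $\rho\otimes\eps^{1-n}$. If it equals $[\psi]$ on inertia and $\alpha$ on $\Art(\pi)$, we say that $\rho$ has \emph{unit root} $(\psi,\alpha)$.

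Fix $\psi$ and $\bar\alpha\in\F^\times$. Consider the irreducible components $C=\Spec R_C$ of the schemes $\Spec R^\tau_{\rhobar}$, with $\tau$ a sum of characters of $k^\times$. Let $\mathcal C$ be the finite set of those containing a point with unit root $(\psi,\alpha)$ for some $\alpha$ lifting $\bar\alpha$.

For $C\in\mathcal C$, the Weil--Deligne representations form a family over $R_C[1/p]$ by \cite[Theorem 2.5.5]{Kis08}. Take the characteristic polynomial of $\Art(\pi)$ on the $[\psi]$-part of the twisted family. Its coefficients have integral values at all points, so they lie in the normalization of $R_C$ \cite[Proposition 7.3.6]{dJ}. Its reduction has $\bar\alpha$ as a simple root. Hensel's lemma gives a root $\alpha_C$, which specializes to the unit root at every point of $C$. The ring $R'_C=R_C[\alpha_C]$ is a complete local domain, finite over $R_C$, and $R'_C[1/p]=R_C[1/p]$.

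\begin{lemma}\label{lem:triangular}
Let $\Lambda_0$ be a power series ring over $\cO$. Let $W$ be an upper triangular representation of $G_K$ over $\Lambda_0/\varpi$, whose diagonal characters satisfy $\overline\chi_i/\overline\chi_l\ne\overline\eps$ for $i<l$. Choose lifts $\chi_i:G_K\to\Lambda_0^\times$. Then there are a complete regular local $\Lambda_0$-algebra $\Lambda$ of characteristic zero, an element $s$ with $\Lambda/s=\Lambda_0/\varpi$, and an upper triangular lift of $W$ to $\Lambda$ with diagonal $(\chi_i)$.
\end{lemma}

\begin{proof}
We lift one column at a time, starting from $(\Lambda,s)=(\Lambda_0,\varpi)$. We maintain that $s\neq0$ and that $\varpi$ is $s$ times an element outside $(s)$.

Suppose that the first $l-1$ columns have been lifted, to a representation $W'$. The next column is a cocycle with values in $N/sN$, where $N=W'\otimes\chi_l^{-1}$. Let $z_0:G_K\to N$ be a continuous map lifting it. By local duality, $H^2(G_K,N)=N(-1)_{G_K}$. This module is killed by $h=\prod_{i<l}\big((\chi_i\chi_l^{-1}\eps^{-1})(\gamma_i)-1\big)$ for any $\gamma_i\in G_K$. By hypothesis we can choose the $\gamma_i$ so that $h\notin(s)$. So there is a cocycle of the form $hz_0+sz_1$ with values in $N$.

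If $h$ is a unit, divide by it. Otherwise pass to $\Lambda'=\Lambda[\![s']\!]/(hs'-s)$. This ring is regular of the same dimension, because $s\notin\fm_\Lambda^2$. Also $\Lambda'/s'=\Lambda/s$, and our conditions persist for $(\Lambda',s')$. Over the domain $\Lambda'$ the cocycle equals $h(z_0+s'z_1)$. So $z_0+s'z_1$ is a cocycle lifting the column.
\end{proof}

\begin{prop}\label{prop:monomial}
Suppose that one of the following holds:
\begin{enumerate}
\item[(i)] $V=\bigoplus_\psi V_\psi$;
\item[(ii)] $V^{\semis}$ is a sum of characters, no two of which have ratio $\overline\eps$.
\end{enumerate}
Let $\bar\alpha$ be a root of $P_\psi$ of multiplicity $m$. Then for some $C\in\mathcal C$ and some $l\geq1$ there is a local $\cO$-algebra map $R_C'\to Z=\F[\![z_1,\dots,z_l]\!]$ which sends $\fm_{R_C}$ into $(z_1^m,\dots,z_l^m)$ and $\alpha_C$ to $\bar\alpha+z_1\cdots z_l$.
\end{prop}

\begin{proof}
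Let $V_0\subset V_\psi$ be the generalized $\bar\alpha$-eigenspace. Put $\Art(\pi)$ in Jordan form on $V_0$, with $l$ blocks. Add variables $x_1,\dots,x_l$ to the $l-1$ zero entries of the superdiagonal and to the lower left entry, and keep the action of inertia. This deforms $V_0$ over $\F[\![x_1,\dots,x_l]\!]$, with characteristic polynomial $(X-\bar\alpha)^m-x_1\cdots x_l$.

Extend it to a deformation of $V$ with $V/V_0$ constant. This is possible in case (i) because $V_0$ is a direct summand. It is possible in case (ii) because $H^2(G_K,\mathrm{Hom}(V/V_0,V_0))=0$. Now substitute $x_i=z_i^m$. The characteristic polynomial splits over $Z$, and $\bar\alpha+z_1\cdots z_l$ is one of its roots.

Twisting by $\overline\eps^{n-1}$ and sending $X$ to this root, we get a map $R^\square_{\rhobar}[X]\to Z$. Embed each $\Spec R'_C$ in $\Spec R_{\rhobar}^\square[X]$ by $X\mapsto\alpha_C$, and let $Y$ be their union, a closed subset. As $Z$ is a domain, it suffices to show that $\Spec Z$ maps into $Y$. The kernels of the maps $Z\to\F[\![t]\!]$, $z_i\mapsto t^{N_i}$, have zero intersection. So it suffices to check this after each such map.

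Over $\F[\![t]\!]$ the deformation of $V$ can be made upper triangular, with first diagonal character given by $\psi$ and the chosen root. In case (ii), Lemma \ref{lem:triangular} applies. In case (i), triangularize in a basis of eigenvectors for inertia, and add new variables $t_1,\dots,t_n$ to the diagonal entries of $\Art(\pi)$. Then the lemma applies again, and we may set the $t_i$ equal to zero at the end.

In either case, choose the lifts so that $\chi_i\eps^{i-1}$ is a Teichm\"uller character on inertia. The $\Qpbar$-points of $\Lambda$ are then ordinary over a tame extension, hence potentially semistable \cite[Proposition 1.28]{Nek}. They are potentially crystalline if no $\chi_i/\chi_{i+1}$ specializes to $\eps$. This condition holds on a Zariski dense set of points, since $\Lambda$ is an $\cO$-flat domain. After twisting by $\eps^{n-1}$, these points have unit root $(\psi,\chi_1(\Art(\pi)))$. Undo the triangularization by a lift of the change of basis. Then $\Spec\Lambda$ maps into $Y$, and hence so does $\Spec\F[\![t]\!]$.
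\end{proof}

\section{The main results}\label{sec:main}

\subsection{Automorphic forms and lifts}

We use the setting of \cite[\S2]{BLGG18}. The CM extension $F/F^+$ is unramified at finite places and split above $p$. The unitary group $G$ of rank $n$ is compact at infinity and quasisplit at finite places. Levels are hyperspecial at inert places. For each split place $v$ we choose $\tilde v\mid v$ and put $\rbar_v=\rbar|_{G_{F_{\tilde v}}}$.

Let $\Pi$ be a regular algebraic, conjugate self-dual, cuspidal representation of $\GL_n(\mathbb A_F)$. We put $r(\Pi)=r_{p,\iota}(\Pi)\otimes\eps^{n-1}$, with $r_{p,\iota}$ as in \cite[Theorem 2.1.1]{BLGGT}. Weight zero then corresponds to Hodge--Tate weights $\{0,\dots,n-1\}$.

Fix an absolutely irreducible $\rbar:G_F\to\GL_n(\F)$. An \emph{automorphic lift} of $\rbar$ is such a $\Pi$, unramified at inert places, for which $r(\Pi)$ lifts $\rbar$. We call $\rbar$ \emph{potentially diagonalizably automorphic} if some automorphic lift is potentially diagonalizable at all $v\mid p$. Let $W(\rbar)$ be the set of Serre weights $\sigma$ for which the eigensystem of $\rbar$ occurs in $S(U,\sigma^\vee)$, for some sufficiently small level $U$.

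We use the following results. The last three assume the Taylor--Wiles hypothesis.

\begin{enumerate}
\item[(G1)] For tame types $\tau=(\tau_v)_{v\mid p}$, the representation $\rbar$ is modular of type $\tau$ if and only if it has an automorphic lift of type $\tau_v$ at each $v\mid p$. This combines exactness of $S(U,-)$, base change \cite[Corollaire 5.3, Th\'eor\`eme 5.4]{Lab}, inertial local Langlands \cite[Theorem 3.7]{CEG}, and local-global compatibility \cite{Car}.

\item[(G2)] Suppose that $\rbar$ is potentially diagonalizably automorphic. Let $S$ be a finite set of split places containing those above $p$ and those where $\rbar$ ramifies. For $v\in S$, choose a component $C_v$ of the generic fibre of the lifting ring of $\rbar_v$. For $v\mid p$, choose instead a potentially diagonalizable component of a potentially crystalline lifting ring of regular weight. Then some automorphic lift is unramified outside $S$ and lies on every $C_v$ \cite[Theorem A.4.1]{BLGG13}.

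\item[(G3)] In this situation, let $R$ be the ring of polarized deformations that are unramified outside $S$ and lie on the $C_v$. Then $R$ is finite over $\cO$, and its $\Qpbar$-points are automorphic (Thorne; see \cite[Theorems 2.3.1, 2.3.2]{BLGGT}). Moreover $R[1/p]$ is reduced, because its tangent spaces lie in geometric adjoint Selmer groups, which vanish by \cite[Theorem A]{All}.

\item[(G4)] There is a presentation $R=B/(f_1,\dots,f_N)$, where $B$ is a power series ring over $\widehat\bigotimes_{v\in S}R_{C_v}$ and $N=\dim B-1$ \cite[\S4]{BG}. For large $\cO$ the components are geometrically integral, so $B$ is an $\cO$-flat domain.
\end{enumerate}

\subsection{The criterion in terms of Serre weights}

Let $e_v$ be the ramification index at $v\mid p$. An ordering is now a tuple $w=(w_v)_{v\mid p}$, and $\tau_w=(\tau_{w_v})_v$. The operations and adjectives of \S\ref{sec:orderings} apply at every place.

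\begin{thm}\label{thm:global}
Suppose that $\rbar$ satisfies the Taylor--Wiles hypothesis and that $\rbar_v$ is $e_v$-separated for all $v\mid p$.
\begin{enumerate}
\item If every $\rbar_v$ is tame, the following are equivalent: $\rbar$ is modular of type $\tau_w$ for one good $w$; it is modular of type $\tau_w$ for all $w$; it is potentially diagonalizably automorphic.
\item Let $\cW$ be an exhaustive set of good orderings, and suppose that $\rbar$ is modular of type $\tau_w$ for one $w\in\cW$. Then every $\rbar_v$ is tame if and only if $\rbar$ is modular of type $\tau_w$ for all $w\in\cW$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) The first condition implies the third by (G1) and Theorem \ref{thm:smooth}. The third implies the second by Lemma \ref{lem:lifts}, (G2) and (G1). The second implies the first because cyclic orderings exist.

(2) One direction follows from (1). The other follows from (G1) and Theorem \ref{thm:local}.
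\end{proof}

Theorem \ref{intro:A} follows by taking $\cW=\{w+c\}_c$ or $\cW=\{w,w^{\op}\}$, together with Lemma \ref{lem:exist}.

\begin{rmk}\label{rmk:compare}
The proof uses only two global properties. A modular type has local lifts. Also, once one potentially diagonalizable local lift is automorphic, every type with such a lift is modular. The patching functors of \cite[Lemma 5.5.4]{LLHLM} have both properties, so the criterion also holds for the unitary groups considered there.

In the notation of that paper, the $\tau_w$ are the types $\tau$ with $\widetilde w(\rhobar^{\semis},\tau)=t_{s^{-1}(e\eta_0)}$, for $s$ in the Weyl group. Replacing $w$ by $w^{\op}$ replaces $s$ by $w_0s$. If $\rbar$ is $6e(n-1)$-generic above $p$, then by \cite[Proposition 2.4.8, Theorem 5.1.1]{LLHLM} the only constituent of $\overline\sigma(\tau)$ that can be modular is the extremal weight $\sigma_s$. Hence Theorem \ref{thm:global}(2) contains \cite[Theorem 5.5.6]{LLHLM}.
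\end{rmk}

\subsection{The criterion in terms of Hecke operators}

We drop all genericity assumptions. Assume the Taylor--Wiles hypothesis, and fix an automorphic lift $\Pi_0$ which is potentially diagonalizable above $p$. Fix one place $v\mid p$. Put $K=F_{\tilde v}$, and use the notation of \S\ref{sec:unit} for $\rhobar=\rbar_v$.

Let $U=\prod_{\fl}U_\fl\subset\GL_n(\widehat\cO_F)$ be a compact open subgroup. We require that it is maximal at inert places, that it is the upper triangular pro-$p$ Iwahori subgroup $I_1$ above $v$, and that $\Pi_{0,\fl}^{U_\fl}\ne0$ for $\fl\nmid v$. Let $\mathcal A$ be the finite set of automorphic lifts $\Pi$ with $\Pi^U\ne0$ whose weight is zero at $v$ and agrees with that of $\Pi_0$ at the other places above $p$.

Let $\T\subset\prod_{\Pi\in\mathcal A}\overline\Z_p$ be the $\cO$-algebra generated by the Hecke operators at the split places prime to $p$ and to the level. Let $\fm$ be the ideal attached to $\rbar$. The operators $U_t$ act on $\bigoplus_{\Pi\in\mathcal A}\Pi_{\tilde v}^{I_1}$. Let $\widetilde\T$ be the algebra generated by $\T$ and the $U_t$, acting on the sum of the generalized eigenspaces of $U_\pi$ with unit eigenvalue. (If $\mathcal A$ is empty, these rings are zero.)

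The $U_t$ with $t\in\cO_K^\times$ give an action of $k^\times$, which has order prime to $p$. Hence $\widetilde\T=\prod_\psi\widetilde\T_\psi$, and each factor is generated over $\T$ by $U_\pi$.

\begin{thm}\label{thm:hecke}
For every $\psi$, the map $X\mapsto U_\pi$ defines a surjection
\[
\F[X]/(P_\psi)\longrightarrow\widetilde\T_\psi/\fm\widetilde\T_\psi .
\]
It is an isomorphism under either hypothesis of Proposition \ref{prop:monomial}. In particular $\dim_\F\widetilde\T/\fm\widetilde\T\le n$, with equality if and only if $\rbar_v$ is tame and $\rbar_v^{\semis}$ is a sum of characters.
\end{thm}

\begin{proof}
We have $\sum_\psi\deg P_\psi=\sum_\psi\dim V_\psi$. Also $V=\bigoplus V_\psi$ exactly when $\rbar_v$ is tame and $\rbar_v^{\semis}$ is a sum of characters. So the last claim follows from the others.

For $\Pi\in\mathcal A$, the component $\Pi_{\tilde v}$ is a subquotient of the normalized induction of tame characters $\mu_1,\dots,\mu_n$. By the geometric lemma, the $I_1$-invariants of the induction have a filtration with $n$ nonzero steps, on which $U_t$ acts by the scalars $\mu_i(t)|t|^{(1-n)/2}$. By \cite{Car}, these are the characters of $\WD(r(\Pi)|_{G_K}\otimes\eps^{1-n})$. At most one is a unit on $\pi$.

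So if $\Pi$ contributes to $\widetilde\T_\psi$, then $r(\Pi)|_{G_K}$ has a unit root $(\psi,\alpha)$ and $U_\pi$ acts by the scalar $\alpha$. Conversely, suppose that $r(\Pi)|_{G_K}$ has such a unit root and is potentially crystalline. Then the generic representation $\Pi_{\tilde v}$ is the full induction, so $\Pi$ contributes.

\emph{The upper bound.} Since $\rbar$ is absolutely irreducible, the representations $r(\Pi)\otimes\eps^{1-n}$ come from one representation $r:G_F\to\GL_n(\T)$. Let $d=\dim V_\psi$. Among the rows of the matrices $r(\gamma)-[\psi(\gamma)]$ for $\gamma\in I_K$, choose $n-d$ that are independent modulo $\fm$. Their common kernel $W\subset\T^n$ is a free direct summand lifting $V_\psi$.

Choose a projection $\T^n\to W$ and a lift $\Phi\in G_K$ of $\Art(\pi)$. Let $P\in\T[X]$ be the characteristic polynomial of the composite of $r(\Phi)|_W$ with the projection. It lifts $P_\psi$. If $\Pi$ contributes to $\widetilde\T_\psi$, its unit root line lies in the specialization of $W$, so $P(\alpha)=0$. Hence $P(U_\pi)=0$ in $\widetilde\T_\psi$.

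\emph{The lower bound.} Let $\bar\alpha$ be a root of $P_\psi$ of multiplicity $m$. Let $\T'$ be the factor of $\widetilde\T_\psi$ where $U_\pi\equiv\bar\alpha$. Suppose that $d=\dim\T'/\fm\T'<m$; we allow $d=0$. By Nakayama's lemma there is a monic $Q\in\cO[\text{Hecke operators}][X]$ which kills $U_\pi$ in $\T'$ and reduces to $(X-\bar\alpha)^d$.

Take $C$ and $R'_C\to Z$ from Proposition \ref{prop:monomial}. Apply (G2)--(G4), with $S$ the set of places dividing $p$ or the level. Choose $C_v=C$, and at the other places choose the components containing $r(\Pi_0)$.

Let $\Pi$ come from a $\Qpbar$-point of $R$. For $\fl\nmid v$, the Weil--Deligne representations of $\Pi_\fl$ and $\Pi_{0,\fl}$ have the same restriction to inertia and the same monodromy. For $\fl\nmid p$ this is \cite[Lemmas 1.3.2, 1.3.4]{BLGGT}, since both are smooth points of one component. Being generic, $\Pi_\fl$ and $\Pi_{0,\fl}$ are induced from the same discrete series up to unramified twists. So they have isomorphic restrictions to $\GL_n(\cO_{F_\fl})$. Thus $\Pi\in\mathcal A$, and $\Pi$ contributes to $\T'$, with $U_\pi$ acting by the specialization of $\alpha_C$.

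Characteristic polynomials of Frobenius elements map the Hecke operators to $R$. Lift the image of $Q$ to $B[X]$. The ring $B'=B\otimes_{R_C}R'_C$ is a complete local domain, finite over $B$, with $B'[1/p]=B[1/p]$. The element $Q(\alpha_C)\in B'$ vanishes at every $\Qpbar$-point of $R$, and $R[1/p]$ is reduced. Therefore
\[
\varpi^MQ(\alpha_C)\in(f_1,\dots,f_N)B'\quad\text{for some }M.
\]
Since $R$ is finite over $\cO$, the sequence $f_1,\dots,f_N,\varpi$ is a system of parameters of $B'$.

Extend $R'_C\to Z$ to a map $B'\to Z$, by sending the other local factors to their residue field and the power series variables to zero. Then $\fm_B$ maps into $I=(z_1^m,\dots,z_l^m)$. In particular the $f_i$ map into $I$.

By \cite[Theorem 1.1.1]{And}, every local homomorphism of complete Noetherian local domains is compatible with a homomorphism between some balanced big Cohen--Macaulay algebras over them. Let $\mathcal B\to\mathcal Z$ be such a map for $B'\to Z$. Every system of parameters of $B'$ is a regular sequence on $\mathcal B$, so $Q(\alpha_C)\in(f_1,\dots,f_N)\mathcal B$. Hence its image lies in $I\mathcal Z$. Since $Z$ is regular, $\mathcal Z$ is faithfully flat over it, so the image lies in $I$.

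But this image is congruent to $(z_1\cdots z_l)^d$ modulo $I$, and that monomial is not in $I$ because $d<m$. This contradiction completes the proof.
\end{proof}

\begin{cor}\label{cor:all}
Let $\rbar_v$ be arbitrary. Let $F_1^+/F^+$ be a solvable totally real extension, linearly disjoint from $\overline F^{\ker\rbar}(\zeta_p)$, in which $v$ is unramified with residue degree divisible by $n!$. Form $\widetilde\T$ and $\fm$ over $F_1^+F$, at a place above $v$. Then $\rbar_v$ is tame if and only if $\dim_\F\widetilde\T/\fm\widetilde\T=n$.
\end{cor}

\begin{proof}
Such extensions exist by \cite[Lemma 4.1.2]{CHT}. The Taylor--Wiles hypothesis persists, and the base change of $\Pi_0$ is a potentially diagonalizable automorphic lift. Each constituent of $\rbar_v$ is induced from a character of an unramified extension of degree at most $n$, so it becomes a sum of characters. The inertia group is unchanged. Now apply Theorem \ref{thm:hecke}.
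\end{proof}

\end{document}
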